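\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\prob}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\ind}{\mathbf 1}

\title{The integrate and fire model as the limit of a random discharge model:\\
a short proof with the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integrate-and-fire neuron is reset as soon as its voltage reaches a threshold. In the random discharge model it is reset at a rate of order $1/\delta$ while above the threshold. Liu, Wang, Xie, Zhang and Zhou proved that, in the linear case, the second model converges to the first as $\delta\to0^+$, with an error of some polynomial order for the distribution functions. We give a short, self-contained proof of all four parts of their theorem. It rests on two facts about a single firing cycle: the hitting time of the threshold has a Lipschitz density, and the random discharge follows it after an independent delay of mean $O(\sqrt\delta)$. The same proof gives the rate $\sqrt\delta$, in total variation for the voltage and uniformly on bounded time intervals for the firing rate. We also show that this rate is optimal.
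\end{abstract}

\section{Introduction}

In the noisy leaky integrate-and-fire model \cite{BH,CCP}, the membrane potential $X_t$ of a neuron diffuses until it reaches a firing voltage, and is then returned to a reset voltage. We consider the linear model, normalized as in \cite{LWXZZ}:
\begin{equation}\label{hard}
dX_t=-X_t\,dt+\sqrt2\,dB_t\quad\text{between firings},\qquad X_t=0\quad\text{if }X_{t^-}=1 .
\end{equation}
Diffusions that restart from the boundary go back to Feller \cite{Feller}. On the macroscopic side, the density $f(z,t)$ of $X_t$ solves a Fokker-Planck equation on $(-\infty,1)$ in which the outgoing flux $N(t)=-\partial_zf(1^-,t)$, called the mean firing rate, is reinjected at $0$. This link was made rigorous in \cite{LWZZ}.

When the drift depends on $N(t)$, solutions can blow up \cite{CCP}. C\'aceres and Perthame \cite{CP} studied a regularization, the random discharge model, in which a neuron may cross the threshold and then fires at a large finite rate. Liu, Wang, Xie, Zhang and Zhou \cite{LWXZZ} proved that in the linear case the regularized process $X^\delta$ converges to $X$. Their argument compares the sub-distributions indexed by the number of firings through an induction, and uses estimates for parabolic Green's functions. Convergence of paths is obtained from finite-dimensional distributions and tightness. A multiscale renormalization then gives an error $O(\delta^\gamma)$ for some $\gamma>0$, and the correct exponent is left as an open question \cite[Section 4]{LWXZZ}. Later, Dou, Perthame, Salort and Zhou \cite{DPSZ} treated the nonlinear equation by compactness, obtaining weak convergence along subsequences without a rate. We know of no other proof of the theorem of \cite{LWXZZ}.

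In this paper we prove that theorem using Gaussian computations, the strong Markov property and It\^o's formula. The two models are built from the same Ornstein-Uhlenbeck (O-U) paths. The $n$-th firing time of $X^\delta$ is then the $n$-th firing time of $X$ plus an \emph{independent} sum of $n$ delays, each of mean $O(\sqrt\delta)$. An independent shift changes a Lipschitz density by at most the Lipschitz constant times the mean shift. This compares the firing rates in one line, and the laws of the voltages follow by conditioning on the last firing. The same coupling makes the paths converge almost surely, so tightness is not needed.

Several ingredients come from earlier work. The cycle construction and the renewal decomposition are those of \cite{LWZZ}. The coupling of one cycle by an exponential clock, with its independent delay, appears in \cite[Section 3.2.1]{LWXZZ}. Lemma \ref{lem:hit} starts from Fortet's first passage equation \cite{Fortet,Peskir}, whose reduction to an equation of the second kind is classical \cite{BNR}; see also \cite{LK}. The test function in Lemma \ref{lem:delay} is a truncation of the classical solution of the mean hitting time equation, and a similar function is used for an a priori bound in \cite[Section 2]{DPSZ}. Formula \eqref{duhamel} is the integral form of the whole-line equation in \cite{IRSS}. Finally, a square-root error is familiar from the penalization of Dirichlet conditions \cite{NKS}. What we add is the bound on the mean delay and its combination with the Lipschitz density. No result of these papers is assumed below.

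Section \ref{sec:pre} defines the processes and states the theorem, and Section \ref{sec:proof} proves it. Section \ref{sec:sharp}, which is not needed for the theorem, shows that the rate is optimal. Section \ref{sec:end} contains closing comments. The Appendix proves that the boundary flux is the density of firing times, a fact which \cite{LWXZZ} takes from \cite{LWZZ}.

\section{Preliminaries and main results}\label{sec:pre}

Let $Z$ be the O-U process $dZ_t=-Z_t\,dt+\sqrt2\,dB_t$, with generator $Lu(y)=u''(y)-yu'(y)$. We write $\prob^y$ and $\e^y$ when the starting point is $y$. Under $\prob^y$, the variable $Z_t$ is Gaussian with mean $ye^{-t}$ and variance $1-e^{-2t}$. Its density is denoted by $p_t(y,\cdot)$, and $R_t\varphi(y)=\e^y\varphi(Z_t)$. Throughout, $\xi$ is a standard Gaussian variable.

For $0<\delta\le1$, the discharge rate of \cite{LWXZZ} is
\[
\lambda^\delta(y)=\min\{(y-1)^+/\delta^2,\ 1/\delta\}.
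\]
It increases as $\delta$ decreases, and
\begin{equation}\label{rate}
\ind_{\{y>1+\delta\}}\le\delta\lambda^\delta(y)\le\ind_{\{y>1\}} .
\end{equation}
The process $X^\delta$ moves like $Z$ and jumps to $0$ with intensity $\lambda^\delta(X^\delta_{t^-})$.

We realize both models on one probability space. Let $\Gamma$ be exponential with mean $1$ and independent of $Z$, and set
\[
\tau=\inf\{t\ge0:Z_t=1\},\qquad
\sigma=\inf\Big\{t\ge0:\int_0^t\lambda^\delta(Z_s)\,ds\ge\Gamma\Big\}.
\]
Lemmas \ref{lem:hit} and \ref{lem:delay} show in particular that both times are finite almost surely. Fix $x<1$. Take independent pairs $(Z^{(n)},\Gamma_n)$, $n\ge1$, of this kind, with $Z^{(1)}_0=x$ and $Z^{(n)}_0=0$ for $n\ge2$. Let $\tau_n,\sigma_n$ be the corresponding times, and put
\[
T_n=\tau_1+\dots+\tau_n,\qquad T_n^\delta=\sigma_1+\dots+\sigma_n,\qquad T_0=T_0^\delta=0 .
\]
Both sequences tend to infinity almost surely, and the two processes are
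\begin{equation}\label{construction}
X_t=Z^{(n)}_{t-T_{n-1}}\ \text{ on }[T_{n-1},T_n),\qquad
X^\delta_t=Z^{(n)}_{t-T^\delta_{n-1}}\ \text{ on }[T^\delta_{n-1},T^\delta_n).
\end{equation}
The first is the definition of \eqref{hard}. The second is the usual construction of a diffusion with a bounded jump intensity. Their mean firing rates are
\[
N(t)=-\partial_zf(1^-,t),\qquad N^\delta(t)=\e^x\lambda^\delta(X_t^\delta),\qquad t>0,
\]
where $\partial_zf(1^-,t)$ is the left derivative at $1$ of the density of $X_t$. The existence of this derivative is proved in the Appendix. Let $F(z,t)$ and $F^\delta(z,t)$ be the distribution functions of $X_t$ and $X_t^\delta$.

\begin{theorem}\label{main}
Let $x<1$ and $0<T<\infty$. There is a constant $C=C(x,T)$ such that the following hold, with $0<\delta\le1$.
\begin{itemize}
\item[(i)] \emph{(Strong Feller property.)} If $t>0$ and $\varphi$ is bounded and Borel on $(-\infty,1)$, then $y\mapsto\e^y\varphi(X_t)$ is continuous on $(-\infty,1)$.
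\item[(ii)] \emph{(Convergence of the processes.)} As $\delta\to0^+$, $X^\delta\to X$ almost surely in the Skorokhod space $D_\R[0,\infty)$. Hence $\e^x\varphi(X^\delta_\cdot)\to\e^x\varphi(X_\cdot)$ for every $\varphi\in C_b(D_\R[0,\infty))$.
\item[(iii)] \emph{(Convergence of the mean firing rate.)} We have
\[
\sup_{0<t\le T}|N^\delta(t)-N(t)|\le C\sqrt\delta .
\]
Hence $\int_0^T\varphi N^\delta\,dt\to\int_0^T\varphi N\,dt$ for every $\varphi\in C_b[0,T]$.
\item[(iv)] \emph{(Convergence rate.)} For all $t\in[0,T]$ and all Borel sets $A\subset\R$,
\[
|\prob^x(X^\delta_t\in A)-\prob^x(X_t\in A)|\le C\sqrt\delta .
\]
Hence $|F^\delta(z,t)-F(z,t)|\le C\sqrt\delta$ on $\R\times[0,T]$.
\end{itemize}
\end{theorem}

Part (i) and the last sentences of (ii)--(iv) make up the main theorem of \cite{LWXZZ}, with $\gamma=1/2$. The proof is arranged as follows.
\begin{itemize}
\item Section \ref{sec:cycle} proves the two estimates for a single cycle.
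\item Section \ref{sec:feller} reads (i) off a formula for the law of $X_t$.
\item Section \ref{sec:weak} proves (ii) by aligning the firing times.
\item Sections \ref{sec:firing} and \ref{sec:rate} deduce (iii) from the two estimates, and (iv) from (iii).
\end{itemize}

\section{The random discharge model and its convergence}\label{sec:proof}

\subsection{Two estimates for a single firing cycle}\label{sec:cycle}

\begin{lemma}\label{lem:hit}
For $x<1$, the law of $\tau$ under $\prob^x$ has a probability density $g_x\in C^1(\R)$ that vanishes on $(-\infty,0]$. The norms $\|g_x\|_\infty$ and $\|g_x'\|_\infty$ are finite, locally uniformly in $x$, and $g_x(t)$ is continuous in $(x,t)$.
\end{lemma}

\begin{proof}
Put $U_x(t)=\prob^x(\tau\le t)$ and $G_x(t)=\prob^x(Z_t>1)$, both extended by $0$ to $t\le0$. For $t>0$,
\[
G_x(t)=\prob(\xi>a_x(t)),\qquad a_x(t)=\frac{1-xe^{-t}}{\sqrt{1-e^{-2t}}}\ge\frac{1-x^+}{\sqrt{2t}} .
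\]
The derivatives of $a_x$ are bounded on $[1,\infty)$. As $t\to0^+$ they grow like powers of $1/t$, which are absorbed by the Gaussian factor $e^{-a_x(t)^2/2}$. Thus $G_x\in C^2(\R)$, and $G_x'$ and $G_x''$ are continuous in $(x,t)$ and bounded in $t$, locally uniformly in $x<1$.

The same Gaussian formula with starting point $1$ gives, for $r>0$,
\[
2\,\prob^1(Z_r>1)=\prob\big(|\xi|>\sqrt{\tanh(r/2)}\big)=1-\kappa\big((0,r]\big).
\]
Since $\tanh$ increases from $0$ to $1$, this defines a positive measure $\kappa$ on $(0,\infty)$, of total mass $\prob(|\xi|<1)<1$. Now $Z_t>1$ forces $\tau<t$, and $\prob^x(\tau=t)\le\prob^x(Z_t=1)=0$. By the strong Markov property at $\tau$,
\[
2G_x(t)=\e^x\big[1-\kappa\big((0,t-\tau]\big);\ \tau\le t\big]=U_x(t)-(\kappa*U_x)(t).
\]
As $U_x$ is bounded and $\kappa$ has mass less than $1$, iteration yields
\[
U_x=2\rho*G_x,\qquad \rho=\sum_{n\ge0}\kappa^{*n},
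\]
where $\rho$ is a \emph{finite} measure, of mass $1/\prob(|\xi|>1)$. So $g_x=2\rho*G_x'$ is a density of $\tau$ and inherits the stated properties from $G_x'$. Its total mass is $U_x(\infty)=2\prob(\xi>1)/\prob(|\xi|>1)=1$.
\end{proof}

\begin{lemma}\label{lem:delay}
For $x<1$, the delay $D=\sigma-\tau\ge0$ is independent of $\tau$ under $\prob^x$, and its law is that of $\sigma$ under $\prob^1$. Moreover, $\e D\le C_0\sqrt\delta$ for an absolute constant $C_0$.
\end{lemma}

\begin{proof}
Since $\lambda^\delta(Z_s)=0$ for $s\le\tau$, we have $D=\inf\{t\ge0:\int_0^t\lambda^\delta(Z_{\tau+s})\,ds\ge\Gamma\}$. The first sentence follows from the strong Markov property. It remains to bound $\e^1\sigma$.

The function
\begin{equation}\label{h}
h(y)=\int_0^\infty e^{yu-u^2/2}\,du
\end{equation}
is positive and increasing, and $h'(y)-yh(y)=\int_0^\infty(u-y)e^{yu-u^2/2}\,du=1$. Let $M=h(3)$. Choose a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1+\delta]$ and to $0$ on $[1+\delta+\sqrt\delta,\infty)$, with $|\chi'|\le2/\sqrt\delta$. Set $H(y)=\int_1^yh(u)\chi(u)\,du$. Then
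\[
H(1)=0,\qquad 0\le H'\le M,\qquad H\le2M\sqrt\delta,\qquad LH=\chi+h\chi' .
\]
By \eqref{rate},
\[
1-LH(y)\le\big(1+2M/\sqrt\delta\big)\ind_{\{y>1+\delta\}}\le\big(\delta+2M\sqrt\delta\big)\lambda^\delta(y).
\]
Integrate this inequality along $Z$ up to $\sigma\wedge t$, which is a stopping time once $\Gamma$ is included in the filtration at time $0$. It\^o's formula and the bound $\int_0^{\sigma\wedge t}\lambda^\delta(Z_s)\,ds\le\Gamma$ give
\[
\e^1[\sigma\wedge t]\le\e^1H(Z_{\sigma\wedge t})+\big(\delta+2M\sqrt\delta\big)\,\e\Gamma\le(4M+1)\sqrt\delta .
\]
Let $t\to\infty$.
\end{proof}

We now return to \eqref{construction}, and write
\[
D_n=\sigma_n-\tau_n,\qquad S_n=D_1+\dots+D_n,\qquad V_n=\tau_2+\dots+\tau_n\quad(V_1=0).
\]
By Lemma \ref{lem:delay},
\begin{equation}\label{sums}
T_n=\tau_1+V_n,\qquad T_n^\delta=\tau_1+V_n+S_n,\qquad \tau_1,\ V_n,\ S_n\text{ are independent}.
\end{equation}
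With $q=\e^0e^{-\tau}<1$, Markov's inequality gives $\prob(V_n\le T)\le e^Tq^{n-1}$, so
\begin{equation}\label{K}
K_T:=\sum_{n\ge1}n\,\prob(V_n\le T)<\infty .
\end{equation}
The densities of the firing times $T_n$ add up to
\begin{equation}\label{nu}
\nu_x(t):=\sum_{n\ge1}\e\,g_x(t-V_n).
\end{equation}
By Lemma \ref{lem:hit} and \eqref{K}, $\nu_x(t)$ is continuous in $(x,t)$, and $\int_0^T\nu_x\,dt=\sum_{n\ge1}\prob^x(T_n\le T)\le K_T$.

\subsection{Strong Feller property}\label{sec:feller}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\varphi$ be bounded and Borel on $\R$; a function on $(-\infty,1)$ is extended by $0$. By \eqref{construction},
\[
\varphi(X_t)=\sum_{n:\,T_{n-1}\le t}\varphi\big(Z^{(n)}_{t-T_{n-1}}\big)-\sum_{n:\,T_n\le t}\varphi\big(Z^{(n)}_{\tau_n+t-T_n}\big),
\]
where $n\ge1$ in both sums. For $n\ge2$, the process $Z^{(n)}$ starts from $0$ and is independent of $T_{n-1}$. For $n\ge1$, the process $Z^{(n)}_{\tau_n+\cdot}$ is an O-U process that starts from $1$ and is independent of $T_n$. The number of terms is integrable by \eqref{K}, and taking expectations gives
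\begin{equation}\label{duhamel}
\e^x\varphi(X_t)=R_t\varphi(x)+\int_0^t\nu_x(t-r)\big[R_r\varphi(0)-R_r\varphi(1)\big]\,dr .
\end{equation}
The first term is continuous in $x$ because $x\mapsto p_t(x,\cdot)$ is continuous in $L^1(\R)$. The second is continuous because $\nu_x(t)$ is jointly continuous and the bracket is bounded.
\end{proof}

\subsection{Convergence of the processes}\label{sec:weak}

We use the standard criterion for Skorokhod convergence \cite[Chapter 3, Section 5]{EK}: $w^\delta\to w$ in $D_\R[0,\infty)$ if there are increasing homeomorphisms $\theta^\delta$ of $[0,\infty)$ such that $\theta^\delta(t)\to t$ and $w^\delta(\theta^\delta(t))\to w(t)$, both uniformly on bounded intervals.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
As $\delta$ decreases to $0$, each $D_n$ decreases and its mean tends to $0$. So, almost surely, $\sigma_n\to\tau_n$ for every $n$. Let $\theta^\delta$ be the piecewise linear map sending each $T_n$ to $T_n^\delta$. For $t=T_{n-1}+s$ with $0\le s<\tau_n$,
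\[
0\le\theta^\delta(t)-t\le S_n,\qquad
X^\delta_{\theta^\delta(t)}-X_t=Z^{(n)}_{s\sigma_n/\tau_n}-Z^{(n)}_s .
\]
Both quantities tend to $0$ uniformly in $s$, since $Z^{(n)}$ is continuous. A bounded time interval meets only finitely many cycles of $X$, so the criterion applies. Weak convergence follows by dominated convergence.
\end{proof}

\subsection{Convergence of the mean firing rate}\label{sec:firing}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Each firing rate is the sum of the densities of the firing times. For $X$ this is the identity $N=\nu_x$, which the Appendix derives from \eqref{duhamel}. For $X^\delta$, the formula $\prob(\sigma>t\mid Z)=\exp(-\int_0^t\lambda^\delta(Z_s)\,ds)$ shows that $\sigma$ has density $\e[\lambda^\delta(Z_t);\sigma>t]$. Conditioning on $T^\delta_{n-1}$, we see that $T_n^\delta$ has density $\e^x[\lambda^\delta(X^\delta_t);T^\delta_{n-1}\le t<T^\delta_n]$, and these densities add up to $N^\delta(t)$. Therefore, by \eqref{sums},
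\begin{equation}\label{Ndelta}
N^\delta(t)=\sum_{n\ge1}\e\,g_x(t-V_n-S_n)
\end{equation}
for almost every $t$. Both sides are continuous, the left one because $X^\delta$ almost surely does not jump at a given time. So \eqref{Ndelta} holds for all $t$.

Subtract \eqref{nu} from \eqref{Ndelta}. For $t\le T$ the $n$-th integrands both vanish unless $V_n\le T$, and hence
\begin{equation}\label{key}
|N^\delta(t)-N(t)|\le\|g_x'\|_\infty\sum_{n\ge1}\e[S_n;\,V_n\le T]=\|g_x'\|_\infty K_T\,\e D .
\end{equation}
Lemma \ref{lem:delay} completes the proof.
\end{proof}

\subsection{Convergence rate}\label{sec:rate}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
Fix $A$. For $y<1$ put $Q_t(y)=\prob^y(Z_t\in A,\tau>t)$ and $Q^\delta_t(y)=\prob^y(Z_t\in A,\sigma>t)$. Since $D$ is independent of $\tau$,
\begin{equation}\label{Q}
0\le Q_t^\delta(y)-Q_t(y)\le\prob^y(t-D<\tau\le t)\le\|g_y\|_\infty\,\e D .
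\end{equation}
Splitting according to the last firing up to time $t$, we obtain from \eqref{construction}
\begin{align*}
\prob^x(X_t\in A)&=Q_t(x)+\int_0^tN(s)\,Q_{t-s}(0)\,ds,\\
\prob^x(X^\delta_t\in A)&=Q^\delta_t(x)+\int_0^tN^\delta(s)\,Q^\delta_{t-s}(0)\,ds .
\end{align*}
Write $N^\delta Q^\delta-NQ=(N^\delta-N)Q^\delta+N(Q^\delta-Q)$. By \eqref{key}, \eqref{Q} and $\int_0^TN\,dt\le K_T$, the two probabilities differ by at most
\[
\big(\|g_x\|_\infty+TK_T\|g_x'\|_\infty+K_T\|g_0\|_\infty\big)\,\e D\le C\sqrt\delta .\qedhere
\]
\end{proof}

\section{Optimality of the rate}\label{sec:sharp}

The exponent $1/2$ cannot be raised, even for the distribution functions.

\begin{proposition}\label{sharp}
For $x<1$ and $T>0$ there is $c=c(x,T)>0$ such that, for all $0<\delta\le1$,
\[
\sup_{0<t\le T}|N^\delta(t)-N(t)|\ge c\sqrt\delta,\qquad
\sup_{\R\times[0,T]}|F^\delta-F|\ge c\sqrt\delta .
\]
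\end{proposition}

\begin{proof}
We first bound the delay from below. The function $h$ of \eqref{h} satisfies $Lh=h$ and is bounded on $(-\infty,1]$. Optional stopping for $e^{-t}h(Z_t)$ gives $\e^ye^{-\tau}=h(y)/h(1)$ for $y<1$. Under $\prob^1$, consider the event
\[
E=\{\Gamma>1,\ Z_\delta\le1-\sqrt\delta\}.
\]
The variable $Z_\delta$ has mean less than $1$ and variance at least $\delta/2$, so $\prob^1(E)\ge e^{-1}\prob(\xi\le-\sqrt2)$. On $E$, by \eqref{rate}, there is no discharge up to time $\delta$, and none afterwards until $Z$ returns to $1$. Since $h'\ge1$ on $[0,1]$, the Markov property at time $\delta$ yields
\[
\e[D\wedge1]\ge\e^1[1-e^{-\sigma}]\ge\prob^1(E)\Big(1-\frac{h(1-\sqrt\delta)}{h(1)}\Big)\ge c_1\sqrt\delta
\]
with an absolute constant $c_1>0$.

Next consider the difference between the expected numbers of firings,
\[
m(t)=\int_0^t(N-N^\delta)\,ds=\sum_{n\ge1}\prob^x(T_n\le t<T_n^\delta)\ge\prob^x(\tau\le t<\tau+D).
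\]
By independence, $\int_0^Tm\,dt\ge\prob^x(\tau\le T/2)\,\e[D\wedge(T/2)]$, and $\prob^x(\tau\le T/2)\ge G_x(T/2)>0$. So $\sup_{[0,T]}m\ge c_2\sqrt\delta$ for some $c_2=c_2(x,T)>0$. This proves the first inequality.

For the second, fix $\varphi\in C_c^\infty(-1,1)$ with $\varphi(0)=1$. Every jump of either process goes from $[1,\infty)$ to $0$, and so increases $\varphi$ by exactly $1$. It\^o's formula gives
\[
\e^x\varphi(X_t)=\varphi(x)+\int_0^t\e^xL\varphi(X_s)\,ds+\int_0^tN(s)\,ds,
\]
and the same identity holds for $X^\delta$ and $N^\delta$. Subtracting and integrating by parts in space, we get for $t\le T$
\[
m(t)\le\big(\|\varphi'\|_{L^1}+T\|(L\varphi)'\|_{L^1}\big)\sup_{\R\times[0,T]}|F^\delta-F| .\qedhere
\]
\end{proof}

\begin{remark}
The simulations in \cite{LWXZZ} use the step rate $\lambda^\delta=\delta^{-1}\ind_{(1,\infty)}$. It satisfies \eqref{rate} and is monotone in $\delta$, so Theorem \ref{main} and Proposition \ref{sharp} hold for it too. Continuity of $\lambda^\delta$ was used only for the continuity of $N^\delta$, which persists because $X_t^\delta$ has no atom at $1$.
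\end{remark}

\section{Conclusion and Discussion}\label{sec:end}

In the linear model, the error made by the random discharge approximation is controlled by a single number, the mean delay $\e D$. This number is of order $\sqrt\delta$ rather than $\delta$, because a neuron that has reached the threshold may drop below it again before it fires. Proposition \ref{sharp} shows that the errors in the firing rate and in the distribution function have this same order, which settles the question of the exponent in the linear case. The argument depends on the independence of successive cycles. It does not cover the nonlinear models simulated in \cite{LWXZZ}, and it does not address the self-similar profile observed there above the threshold.

\appendix
\section{Proof of the identity $N=\nu_x$}

The identity was established in \cite{LWZZ}. We include a direct proof, which is the usual jump computation for a single-layer heat potential.

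Fix $t>0$. By \eqref{duhamel}, $X_t$ has the density
\[
f(z,t)=p_t(x,z)+\int_0^t\nu_x(t-r)\big[p_r(0,z)-p_r(1,z)\big]\,dr,\qquad z\in\R .
\]
For $0<r\le t$ we have $p_r\le Cr^{-1/2}$ and $|\partial_z^2p_r|\le Cr^{-3/2}$, with $C$ depending only on $t$. In particular $f(\cdot,t)$ is continuous. Since $X_t<1$, it vanishes on $[1,\infty)$.

Put $\Delta_\varepsilon v=v(1+\varepsilon)-2v(1)+v(1-\varepsilon)$. Then $\Delta_\varepsilon f(\cdot,t)=f(1-\varepsilon,t)$ and $\Delta_\varepsilon p_t(x,\cdot)=O(\varepsilon^2)$. The substitution $r=\varepsilon^2u$ gives
\[
\frac{f(1-\varepsilon,t)}{\varepsilon}=O(\varepsilon)+\int_0^{t/\varepsilon^2}\nu_x(t-\varepsilon^2u)\,k_\varepsilon(u)\,du,\qquad
k_\varepsilon(u)=\varepsilon\,\Delta_\varepsilon\big[p_{\varepsilon^2u}(0,\cdot)-p_{\varepsilon^2u}(1,\cdot)\big].
\]
The two bounds on $p_r$ show that $|k_\varepsilon(u)|\le C'\min\{u^{-1/2},u^{-3/2}\}$ on the range of integration. For fixed $u>0$ and $w\in\R$, as $\varepsilon\to0^+$,
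\[
\varepsilon\,p_{\varepsilon^2u}(0,1+\varepsilon w)\to0,\qquad
\varepsilon\,p_{\varepsilon^2u}(1,1+\varepsilon w)\to\frac{e^{-w^2/(4u)}}{\sqrt{4\pi u}} .
\]
By dominated convergence and the substitution $v=1/(4u)$,
\[
\lim_{\varepsilon\to0^+}\frac{f(1-\varepsilon,t)}{\varepsilon}
=\nu_x(t)\int_0^\infty\frac{1-e^{-1/(4u)}}{\sqrt{\pi u}}\,du
=\frac{\nu_x(t)}{2\sqrt\pi}\int_0^\infty\frac{1-e^{-v}}{v^{3/2}}\,dv=\nu_x(t).
\]
Since $f(1,t)=0$, this says that $-\partial_zf(1^-,t)=\nu_x(t)$. \qed

\begin{thebibliography}{99}

\bibitem{BH}
N.~Brunel and V.~Hakim.
Fast global oscillations in networks of integrate-and-fire neurons with low firing rates.
\emph{Neural Comput.}, 11(7):1621--1671, 1999.

\bibitem{BNR}
A.~Buonocore, A.~G. Nobile, and L.~M. Ricciardi.
A new integral equation for the evaluation of first-passage-time probability densities.
\emph{Adv. in Appl. Probab.}, 19(4):784--800, 1987.

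\bibitem{CCP}
M.~J. C\'aceres, J.~A. Carrillo, and B.~Perthame.
Analysis of nonlinear noisy integrate \& fire neuron models: blow-up and steady states.
\emph{J. Math. Neurosci.}, 1(1):7, 2011.

\bibitem{CP}
M.~J. C\'aceres and B.~Perthame.
Beyond blow-up in excitatory integrate and fire neuronal networks: refractory period and spontaneous activity.
\emph{J. Theoret. Biol.}, 350:81--89, 2014.

\bibitem{DPSZ}
X.~Dou, B.~Perthame, D.~Salort, and Z.~Zhou.
Noisy integrate-and-fire equation: continuation after blow-up.
arXiv:2409.14749, 2024.

\bibitem{EK}
S.~N. Ethier and T.~G. Kurtz.
\emph{Markov Processes: Characterization and Convergence}.
Wiley, 1986.

\bibitem{Feller}
W.~Feller.
Diffusion processes in one dimension.
\emph{Trans. Amer. Math. Soc.}, 77:1--31, 1954.

\bibitem{Fortet}
R.~Fortet.
Les fonctions al\'eatoires du type de Markoff associ\'ees \`a certaines \'equations lin\'eaires aux d\'eriv\'ees partielles du type parabolique.
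\emph{J. Math. Pures Appl.}, 22:177--243, 1943.

\bibitem{IRSS}
K.~Ikeda, P.~Roux, D.~Salort, and D.~Smets.
Theoretical study of the emergence of periodic solutions for the inhibitory NNLIF neuron model with synaptic delay.
\emph{Math. Neurosci. Appl.}, 2, 2022.

\bibitem{LK}
A.~Lipton and V.~Kaushansky.
On the first hitting time density of an Ornstein-Uhlenbeck process.
arXiv:1810.02390, 2018.

\bibitem{LWXZZ}
J.-G. Liu, Z.~Wang, Y.~Xie, Y.~Zhang, and Z.~Zhou.
Investigating the integrate and fire model as the limit of a random discharge model: a stochastic analysis perspective.
\emph{Math. Neurosci. Appl.}, 1, article 2, 2021. arXiv:2009.04679.

\bibitem{LWZZ}
J.-G. Liu, Z.~Wang, Y.~Zhang, and Z.~Zhou.
Rigorous justification of the Fokker-Planck equations of neural networks based on an iteration perspective.
arXiv:2005.08285, 2020.

\bibitem{NKS}
R.~Nguyen van yen, D.~Kolomenskiy, and K.~Schneider.
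Approximation of the Laplace and Stokes operators with Dirichlet boundary conditions through volume penalization: a spectral viewpoint.
arXiv:1206.0002, 2012.

\bibitem{Peskir}
G.~Peskir.
On integral equations arising in the first-passage problem for Brownian motion.
\emph{J. Integral Equations Appl.}, 14(4):397--423, 2002.

\end{thebibliography}
\end{document}
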